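\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\ab{\mathfrak{a}}
\def\eps{\varepsilon}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\End{\operatorname{End}}
\def\Id{\operatorname{Id}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\vol{\operatorname{vol}}

\title{Piecewise smooth sub-Finsler geodesics\\ and volume growth of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Carnot groups with polyhedral sub-Finsler norms. For metabelian groups of rank 2 and arbitrary step, we prove that any two points are joined by a minimizer with a uniformly bounded number of smooth arcs. In rank at least 3, we show that piecewise smooth minimizers can fail to exist already in step 3. This completes the classification for free Carnot groups: whatever the polyhedral norm, such minimizers join all pairs of points if and only if the step is at most 2, or the rank is 2 and the step is at most 4. As an application, we prove the conjectured volume asymptotics $cn^d+O(n^{d-1})$ for all word metrics on two-generator metabelian nilpotent groups of any class.
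\end{abstract}

\section{Introduction}
The asymptotic cone of a finitely generated nilpotent group is a Carnot group with a polyhedral sub-Finsler norm \cite{pansu}. Two linked questions have guided the study of these spaces. Are any two points joined by a piecewise smooth minimizer, with a uniform bound on the number of arcs? Does the word ball of radius $n$ have $cn^d+O(n^{d-1})$ elements? Stoll \cite{stoll} answered both affirmatively in step 2, using the first answer to obtain the second. Breuillard and Le Donne \cite{bld} proposed that both answers are affirmative in every step.

In higher step, the first question has been studied example by example. Ardentov, Le Donne and Sachkov \cite{als1,als2} proved that 14 arcs suffice in the Cartan group, the free group of rank 2 and step 3, with the $\ell_\infty$ norm; see also \cite{bbls}. In the opposite direction, Lokutsievskiy and Zelikin \cite{lz} found a Carnot group of step 5 in which a unique minimizer has infinitely many switchings. For the second question, the best estimate we know of in class $s\ge3$ is Gianella's error term $O(n^{d-1/s})$ \cite{gianella}, which improves on \cite{bld}. Moreover, Stoll's method does not extend. It shows that the word metric is at bounded distance from a continuous one, and Bodart \cite{bodart} proved that this comparison fails in the Engel group.

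In this paper we settle the first question for all free Carnot groups, and both questions for all metabelian groups of rank 2. Our results are the following.

\begin{theorem}\label{th:free}
Let $G$ be the free Carnot group of rank $r\ge2$ and step $s$, with an arbitrary polyhedral norm. The following are equivalent:
\begin{itemize}
\item[(i)] any two points are joined by a piecewise $C^1$ minimizer,
\item[(ii)] for some $N$, any two points are joined by a minimizer with at most $N$ smooth arcs,
\item[(iii)] $s\le2$, or $r=2$ and $s\le4$.
\end{itemize}
\end{theorem}

The case $s\le2$ is Stoll's, and the failure for $s\ge5$ follows from the idea of \cite{lz}. Steps 3 and 4 are new, in both directions. The positive part is a special case of the next theorem.

\begin{theorem}\label{th:arcs}
Let $G$ be a Carnot group of rank $2$ and step $s\ge2$ with abelian commutator subgroup, with an arbitrary polygonal norm. There is $N$, depending only on $s$ and the norm, such that any two points are joined by a minimizer with at most $N$ smooth arcs. Each arc projects into a plane algebraic curve of degree at most $s(s-1)$.
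\end{theorem}

\begin{theorem}\label{th:growth}
Let $\Gamma$ be a finitely generated nilpotent group whose abelianization has rank $2$. Assume that $\Gamma$ is metabelian or has class at most $4$. Then for every finite symmetric generating set $S\ni1$,
$$|S^n|=c_Sn^d+O(n^{d-1}),$$
where $d$ is the growth degree and $c_S>0$. In particular, the sphere of radius $n$ has $O(n^{d-1})$ elements.
\end{theorem}

Theorem \ref{th:growth} covers the discrete Engel and Cartan groups, and the free metabelian nilpotent groups on two generators of every class. To our knowledge, it is the first proof of this error term for all generating sets of a group of class greater than 2. We also obtain two corollaries: the spheres in Th.~\ref{th:arcs} are rectifiable, and the word metric is at bounded distance from the limit metric on average.

The proof of Th.~\ref{th:arcs} does not integrate the Hamiltonian system. We perturb the problem so that all but boundedly many bang-bang pieces of a minimizer have positive definite second variation. Such pieces obey a discrete maximum principle, and semi-algebraic geometry shows that this principle is incompatible with many switchings. For Th.~\ref{th:growth} we replace Stoll's comparison of metrics by a convexity property of words and a fixed point argument.

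The paper is organized as follows. Section \ref{sec:problem} states the problem and the known results that we use. Sections \ref{sec:structure}--\ref{sec:optimality} study the minimizers of the perturbed problem, and Sec.~\ref{sec:arcs} deduces Th.~\ref{th:arcs}. Theorem \ref{th:free} is proved in Sec.~\ref{sec:free} and Th.~\ref{th:growth} in Sec.~\ref{sec:growth}.

\section{Problem statement and previous results}\label{sec:problem}
Let $G$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$ and rank $r=\dim V_1$. We identify $G$ with $\g$ by the exponential map. Let $\|\cdot\|$ be a norm on $V_1$ whose unit ball $U$ is a polytope; $|\cdot|$ always denotes a Euclidean norm. The sub-Finsler problem is
$$\dot q=q\cdot u,\qquad u\in U,\qquad q(0)=\Id,\quad q(T)=g,\qquad T\to\min.$$
The minimal time is denoted by $\dist(g)$.

We describe a trajectory by its projection $\gamma=\int u$ to $V_1$, called a \emph{path}. We write $L(\gamma)$ for the length and $\End(\gamma)\in G$ for the endpoint of the trajectory. The coordinates of $\End(\gamma)$ are linear combinations of iterated integrals of $\gamma$ of order at most $s$. If $G$ is free, then $\End(\gamma)$ determines all these integrals. For paths of bounded length, integration by parts gives
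\begin{equation}\label{endlip}
|\End(\gamma)-\End(\gamma')|\le C\sup_t|\gamma(t)-\gamma'(t)|.
\end{equation}
Minimizers are always parametrized by arc length. A \emph{smooth arc} is a piece that is $C^1$ on a closed interval and real analytic in its interior.

We use three known results.

\smallskip\noindent
\textbf{(A)} \cite{bcr} A subset of $\R^k$ given by a bounded number of polynomial conditions of bounded degree has a cylindrical decomposition with a bounded number of cells. In particular it has boundedly many connected components, and each of them is connected by piecewise smooth curves.

\smallskip\noindent
\textbf{(B)} \emph{Definable} will mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{vddm}. Cell decomposition and definable choice hold there \cite{vdd}. If $\varphi(a,t)$ is semi-algebraic and bounded in $t$ for each $a$, then $a\mapsto\int_0^1\varphi(a,t)\,dt$ is definable \cite{clr}. The $\eps$-neighborhood of a bounded definable set with empty interior has volume $O(\eps)$ \cite{yc}.

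\smallskip\noindent
\textbf{(C)} \cite{sw} Given $k$ non-atomic probability measures on an interval and $\beta\in[0,1]$, some union of at most $k$ intervals has measure $\beta$ for each of them. We apply this to the positive and negative parts of the components of $\dot\Delta$, where $\Delta\colon[0,n]\to\R^k$ is piecewise linear. It gives a union $I$ of at most $2k$ intervals with $\int_I\dot\Delta=\beta(\Delta(n)-\Delta(0))$.

\section{Structure of penalized minimizers}\label{sec:structure}
In Secs.~\ref{sec:structure}--\ref{sec:arcs} the group $G$ is as in Th.~\ref{th:arcs}, and $V_1=\R^2_{x,y}$ has basis $X,Y$. All constants depend only on $s$ and $U$, unless another dependence is shown, and ``bounded'' means bounded by such a constant. We list the vertices of $U$ counterclockwise as $e_j$, $j\in\Z$, so that $e_{j+\nu}=-e_j$ for some $\nu\ge2$.

\subsection{Moments}
For a polynomial $p$ on the plane, the \emph{moment} of a path is
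$$A_p(\gamma)=\int_\gamma\Big(\int_0^xp(x',y)\,dx'\Big)dy.$$
Its degree is $\deg p$. If $V$ is Lipschitz and vanishes at the ends of $\gamma$, then
\begin{equation}\label{firstvar}
\frac{d}{d\tau}A_p(\gamma+\tau V)=\int p(\gamma+\tau V)\det(V,\dot\gamma+\tau\dot V)\,dt.
\end{equation}
Write a trajectory as $\exp(a)\exp(xX)\exp(yY)$ with $a\in[\g,\g]$. Since $[\g,\g]$ is abelian, $\dot a=\dot x\,e^{x\ad X}(e^{y\ad Y}X-X)$. Hence $\End(\gamma)$ is a polynomial function of the last point of $\gamma$ and of its moments of degree at most $s-2$.

Let $D=s(s-1)/2$ be the dimension of the space of polynomials of degree at most $s-2$, and put $m=2D$. Call a path \emph{minimal} if it is shortest among the paths with the same ends and the same moments of degree at most $m$. Minimality is preserved by restriction, translation and dilation.

\begin{lemma}\label{lem:compact}
A uniform limit of minimal unit-speed paths of bounded length is minimal and has unit speed. Every minimal path satisfies $L(\gamma)\le C\diam\gamma$.
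\end{lemma}
\begin{proof}
Adjoin to $x,y$ the moments of a basis of the polynomials of degree at most $m$. The resulting control system is bracket generating, because the brackets produce all partial derivatives of these polynomials. So its distance is continuous. The moments are continuous under our convergence. Therefore the distance between the ends of the lifted limit is the limit of the lengths, which proves the first claim. If the second failed, minimal paths of length 1 would converge to a constant path.
\end{proof}

\subsection{The penalized problem}
Fix $g\in G\setminus\{\Id\}$ and a minimizer $\gamma_0$ for $g$. Let $E(\gamma)\in\R^D$ be the vector of moments of the monomials of degree at most $s-2$. Let $\tilde E(\gamma)$ be the corresponding vector for degree at most $D$. Put $Q=(x^2+y^2)^D$ and
$$J_\eps(\gamma)=L(\gamma)+\eps^{-1}|E(\gamma)-E(\gamma_0)|^2-\eps|\tilde E(\gamma)|^2-\eps A_Q(\gamma).$$
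Let $\gamma_\eps$ minimize $J_\eps$ among the paths with the same ends as $\gamma_0$ and with $L\le L(\gamma_0)+1$. It exists by compactness. Comparison with $\gamma_0$ gives
\begin{equation}\label{approx}
L(\gamma_\eps)+\eps^{-1}|E(\gamma_\eps)-E(\gamma_0)|^2\le L(\gamma_0)+O_g(\eps).
\end{equation}
So for small $\eps$ the length constraint is inactive. The path $\gamma_\eps$ is minimal, since $J_\eps-L$ depends only on moments of degree at most $m$.

We fix a small $\eps$ and write $\gamma=\gamma_\eps\colon[0,T]\to\R^2$, with unit speed. The bounds below do not depend on $g$ or $\eps$. Define a polynomial $f$ by
\begin{equation}\label{deff}
A_f(\cdot)=\eps A_Q(\cdot)+2\eps\langle\tilde E(\gamma),\tilde E(\cdot)\rangle-2\eps^{-1}\langle E(\gamma)-E(\gamma_0),E(\cdot)\rangle.
\end{equation}
It has degree $m$ and leading part $\eps Q$. In particular, $f$ does not vanish identically on any line.

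Since $L$ is convex, \eqref{firstvar} gives $L(\gamma+V)-L(\gamma)\ge\int f(\gamma)\det(V,\dot\gamma)\,dt$ for all $V$ vanishing at the ends. The Hahn--Banach theorem then yields Pontryagin's conditions: there is a Lipschitz covector $h(t)$ with
\begin{equation}\label{pmp}
\|h\|_*=1,\qquad\langle h,\dot\gamma\rangle=1,\qquad\dot h=f(\gamma)\det(\dot\gamma,\cdot).
\end{equation}
Parametrize the dual polygon by $\theta\in\R$, so that $[j,j+1]$ is mapped affinely onto the edge dual to $e_j$. Lift $h(t)$ to a continuous function $\theta(t)$. Then $\dot\gamma=e_j$ when $j<\theta<j+1$, and $\dot\gamma\in[e_{j-1},e_j]$ when $\theta=j$. Moreover, almost everywhere,
\begin{equation}\label{theta}
\dot\theta=w_jf(\gamma)\qquad\text{when }\theta\in[j,j+1],
\end{equation}
with constants $w_j>0$ that are periodic in $j$. Indeed, $\dot h=0$, and hence $f(\gamma)=0$, almost everywhere on the set where $\theta\in\Z$.

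\subsection{Sides and chains}
A \emph{side} is a maximal closed time interval of positive length on which $\dot\gamma$ is equal to one vertex of $U$. Its \emph{index} is the integer $j$ such that $\dot\gamma=e_j$ and $\theta\in[j,j+1]$ on it. We do not yet know that there are finitely many sides.

Let $t_0\in(0,T)$ be an end of a side of index $j$. Then $\theta(t_0)$ is $j$ or $j+1$, and we define the \emph{adjacent index} $j'$ to be $j-1$ or $j+1$ respectively. Near $t_0$ we have
\begin{equation}\label{tail}
\dot\gamma=(1-u)e_j+ue_{j'},\qquad0\le u\le1.
\end{equation}
By maximality of the side, $\int u>0$ on every short interval that adjoins the side at $t_0$.

The end is \emph{regular} if $f(\gamma(t_0))\ne0$, and \emph{singular} otherwise. At a regular end $\theta$ is strictly monotone, so a side of index $j'$ adjoins. The index increases there if $f>0$ and decreases if $f<0$.

A \emph{chain} is a finite sequence of consecutive sides $I_1,\dots,I_k\subset(0,T)$ joined at regular ends. Its two extreme ends may be of either kind. Chains are \emph{disjoint} if the closed time intervals they occupy are disjoint. Let $j_1,\dots,j_k$ be the indices of the sides, and $j_0,j_{k+1}$ the adjacent indices at the extreme ends. The \emph{type} of the chain is $(j_0,\dots,j_{k+1})$, up to a common shift by a multiple of $2\nu$.

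Let $q_0,\dots,q_k$ be the corners of the chain in the plane. Its \emph{offsets} $c=(c_0,\dots,c_{k+1})$ are defined by
\begin{equation}\label{offsets}
\det(e_{j_i},q_i)=c_i,\qquad\det(e_{j_{i+1}},q_i)=c_{i+1},\qquad0\le i\le k.
\end{equation}
For an arbitrary $c\in\R^{k+2}$, these equations define points $q_i(c)$ with $q_i-q_{i-1}=\ell_ie_{j_i}$, where $q_i$ and $\ell_i$ are linear in $c$. Put
$$\Phi_i(c)=\int_0^{\ell_i}f(q_{i-1}+te_{j_i})\,dt,\qquad1\le i\le k.$$
This is a polynomial of degree at most $m+1$ in $c_{i-1},c_i,c_{i+1}$. By \eqref{theta}, the offsets of a chain satisfy
\begin{equation}\label{balance}
\Phi_i(c)=\frac{j_{i+1}-j_{i-1}}{2w_{j_i}},\qquad1\le i\le k.
\end{equation}
Direct differentiation gives, whenever the terms are defined,
\begin{equation}\label{coupling}
\frac{\partial\Phi_i}{\partial c_{i+1}}=\frac{\partial\Phi_{i+1}}{\partial c_i}=-\frac{f(q_i)}{\det(e_{j_i},e_{j_{i+1}})}.
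\end{equation}
This number is negative at a regular end and zero at a singular end. So the matrix $H=(\partial\Phi_i/\partial c_l)_{1\le i,l\le k}$ is symmetric and tridiagonal, with nonpositive entries off the diagonal. We call the chain \emph{stable} if $H$ is positive definite.

\section{Bound on the number of returns}\label{sec:returns}
Local optimality conditions cannot prevent $\gamma$ from running many times around the same loop. In this section we exclude such behavior by using minimality.

\begin{prop}\label{prop:return}
There is a constant $N_0$ with the following property. Take two lines parallel to two linearly independent vertices of $U$. Then there are at most $N_0$ pairwise disjoint closed time intervals on each of which $\gamma$ meets both lines. In particular, $\gamma$ passes through any point at most $N_0$ times.
\end{prop}

Take the intersection point of the lines as the origin. Write $f=f_0+\dots+f_m$ as a sum of homogeneous parts, and put
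$$a_j=\max_{|q|=1}|f_j(q)|,\qquad\omega_{-1}(\rho)=1,\qquad\omega_j(\rho)=a_j\rho^{j+1}\quad(0\le j\le m).$$
Given $K>1$, call a radius $\rho>0$ \emph{good of order $j$} if $\omega_j(\rho)\ge K\omega_i(\rho)$ for all $i\ne j$. Call it \emph{bad} if there is no such $j$. The order is constant on any interval of good radii, and all small radii have order $-1$. At a bad radius two of the $\omega_i$ are within a factor $K$ of each other. So the bad radii lie in a union of $(m+2)^2$ intervals of the form $[\rho,K^2\rho]$.

For a time interval $I$, let $|I|$ be its length and $\rho(I)=\max_I|\gamma|$.

\begin{lemma}\label{lem:good}
Given $\kappa,\eta>0$, the following holds for $K\ge K(\kappa,\eta)$. Suppose that $|I|\ge\kappa\rho(I)$ and that $\rho(I)$ is good of order $j$.
\begin{itemize}
\item[(a)] If $j=-1$, then $\dot\gamma$ stays in one edge of $U$ on $I$. If $j\ge0$, then $|f_j(\gamma)|\le\eta a_j\rho(I)^j$ on $I$.
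\item[(b)] At one of the ends of $I$ we have $|\gamma|>\rho(I)/K$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:compact}, $|I|\le C\rho(I)$. Let $j=-1$. Then $\int_I|f(\gamma)|\le C/K$, so $\theta$ varies by less than 1 on $I$. This gives (a). The norm distance between the ends of $\gamma|_I$ is then equal to $|I|$, which gives (b).

Let $j\ge0$, and suppose that the claim fails for a sequence of data with $K\to\infty$. Dilate $\gamma|_I$ by $1/\rho(I)$. By Lemma \ref{lem:compact}, a subsequence converges to a nonconstant minimal path $\hat\gamma$ of unit speed. We may assume that $j$ is fixed and that $f_j/a_j\to\hat f\ne0$.

By \eqref{pmp}, the vector $\int f(\gamma)\,d\gamma$ is bounded on every subinterval. Divide it by $\omega_j(\rho(I))\ge K$ and pass to the limit. We get $\int\hat f(\hat\gamma)\,d\hat\gamma=0$ on every subinterval. As $\hat\gamma$ has unit speed, $\hat f(\hat\gamma)\equiv0$. So (a) holds for large $K$.

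If (b) failed, then $\hat\gamma$ would be a closed path in the zero set of $\hat f$, which lies in a finite union of lines through the origin. All moments of such a path vanish. This contradicts the minimality of $\hat\gamma$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:return}]
Call a closed time interval \emph{crossing} if $\gamma$ meets both lines on it. Fix $\kappa>0$ so small that every crossing interval has $|I|\ge2\kappa\rho(I)$, and every path of length $2\kappa$ has Euclidean diameter at most 1. Next fix $\eta>0$ so small that $\max|p|>2^m\eta$ on any arc of the unit circle that joins the two lines, for every form $p$ of degree at most $m$ with $\max_{|q|=1}|p|=1$. Finally, take $K$ from Lemma \ref{lem:good}.

\emph{Step 1. If $I$ contains two disjoint crossing intervals, then $|\gamma(t)|$ is bad for some $t\in I$.}
Otherwise all positive values of $|\gamma|$ on $I$ are good of the same order $j$.

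Suppose that $j=-1$. Then $\dot\gamma$ stays in one edge, so $\det(e,\gamma)$ is monotone on $I$ for every vertex $e$. Hence $\gamma$ lies on both lines between the two crossing intervals. This is impossible at unit speed.

Suppose that $j\ge0$. Then $\gamma\ne0$ on $I$. Given $t\in I$, choose $I'\subset I$ of length $2\kappa|\gamma(t)|$ that contains $t$. Then $\rho(I')\le2|\gamma(t)|$, and Lemma \ref{lem:good}(a) gives $|f_j(\gamma(t)/|\gamma(t)|)|\le2^m\eta a_j$. But $\gamma/|\gamma|$ sweeps an arc that joins the two lines. This contradicts the choice of $\eta$.

\emph{Step 2.} Suppose that there are $3N+2$ disjoint crossing intervals. By Step 1 there are times $t_0<\dots<t_N$ such that all $|\gamma(t_i)|$ are bad and all $I_i=[t_{i-1},t_i]$ are crossing. By Lemma \ref{lem:good}(b), each $\rho(I_i)$ is either bad or at most $K$ times a smaller bad radius. So all $\rho(I_i)$ lie in a union of $(m+2)^2$ intervals of the form $[\rho,K^3\rho]$.

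Consider a run of consecutive $I_i$, and let $[\rho,K^3\rho]$ be one of these intervals that contains the largest $\rho(I_i)$ of the run. By Lemma \ref{lem:compact}, the run has total length at most $CK^3\rho$. Each $I_i$ with $\rho(I_i)\ge\rho$ has length at least $2\kappa\rho$, so the run contains at most $C'$ of them. Deleting them leaves at most $C'+1$ runs, each of which uses one interval of radii fewer. By induction, $N\le(C'+1)^{(m+2)^2}$.
\end{proof}

\section{Optimality of bang-bang chains}\label{sec:optimality}
In this section we bound the number of sides of $\gamma$.

\subsection{Second variation}
The matrix $H$ is a version of the quadratic form of Agrachev and Gamkrelidze \cite{ag}, which is the main tool of \cite{als2}. The concave term $-\eps|\tilde E|^2$ in $J_\eps$ makes the necessary condition strict.

\begin{lemma}\label{lem:second}
Take finitely many disjoint chains with sides $I^a_i$ and matrices $H^a$, and take real vectors $\xi^a=(\xi^a_i)$. Put
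$$\mu(p)=\sum_{a,i}\xi^a_i\int_{I^a_i}p(\gamma)\,dt.$$
Suppose that $\mu$ vanishes on all polynomials of degree at most $s-2$, but not on all polynomials of degree at most $D$. Then $\sum_a\langle H^a\xi^a,\xi^a\rangle>0$.
\end{lemma}
\begin{proof}
We construct a variation $V$ near each chain, omitting the superscript $a$. Put $\xi_0=\xi_{k+1}=0$. At the $i$-th corner let $V=q_i(c+\xi)-q_i(c)$, and let $V$ be affine in time on each side. At an extreme end with adjacent index $j'$, the vector $V$ is parallel to $e_{j'}$ by \eqref{offsets}. On the adjoining time interval of length $\delta$, which we call a tail, put $V=\varphi(t)e_{j'}$. Here $\dot\varphi$ is a constant multiple of the function $u$ in \eqref{tail}, chosen so that $V$ is continuous and vanishes at the outer end of the tail. Elsewhere put $V=0$. For small $\delta$ the supports belonging to different chains are disjoint, and $V$ is bounded independently of $\delta$.

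For small $|\tau|$, the vector $\dot\gamma+\tau\dot V$ stays in the cone over an edge that contains $\dot\gamma$. Hence $L(\gamma+\tau V)$ is affine in $\tau$.

Now consider \eqref{firstvar}. The side $I_i$ contributes $-\xi_i$ times the integral of $p$ along the displaced side, which for $p=f$ is $-\xi_i\Phi_i(c+\tau\xi)$. A tail contributes $\int p(\gamma+\tau V)\,\varphi\det(e_{j'},\dot\gamma)\,dt$, which is $O(\delta)$ together with its derivative in $\tau$. So, at $\tau=0$,
$$\frac{dA_p}{d\tau}=-\mu(p)+O(\delta),\qquad\frac{d^2A_f}{d\tau^2}=-\sum_a\langle H^a\xi^a,\xi^a\rangle+O(\delta).$$
By \eqref{deff},
$$0\le\frac{d^2J_\eps}{d\tau^2}=-\frac{d^2A_f}{d\tau^2}+2\eps^{-1}\Big|\frac{dE}{d\tau}\Big|^2-2\eps\Big|\frac{d\tilde E}{d\tau}\Big|^2.$$
As $\delta\to0$, the vector $dE/d\tau$ tends to zero and $d\tilde E/d\tau$ tends to a nonzero vector. The claim follows.
\end{proof}

\begin{prop}\label{prop:stable}
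In any family of pairwise disjoint chains, all but at most $N_0D^2$ are stable.
\end{prop}
\begin{proof}
Suppose that more than $N_0D^2$ are not. Project them by the functionals $\det(e_0,\cdot)$ and $\det(e_1,\cdot)$. Among $N$ compact intervals, either $D+1$ are pairwise disjoint or at least $N/D$ have a common point. Apply this to the two projections in turn. If the second alternative held both times, then more than $N_0$ chains would meet the same two lines, contrary to Prop.~\ref{prop:return}. So we find $D+1$ unstable chains whose images under one linear functional $\ell$ are pairwise disjoint.

For each of them choose $\zeta^a\ne0$ with $\langle H^a\zeta^a,\zeta^a\rangle\le0$. The off-diagonal entries of $H^a$ are nonpositive, so we may replace the entries of $\zeta^a$ by their absolute values. Then $\mu_a(p)=\sum_i\zeta^a_i\int_{I^a_i}p(\gamma)\,dt$ is a nonzero positive measure on the $a$-th chain.

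Some nontrivial combination $\mu=\sum\lambda_a\mu_a$ vanishes on the $D$-dimensional space of polynomials of degree at most $s-2$. There is a polynomial in $\ell$ of degree at most $D$ that has the sign of $\lambda_a$ on the $a$-th chain whenever $\lambda_a\ne0$. On this polynomial $\mu$ is positive. Lemma \ref{lem:second} with $\xi^a=\lambda_a\zeta^a$ gives a contradiction.
\end{proof}

\subsection{Comparison of stable chains}
\begin{lemma}\label{lem:comparison}
The stable chains with $k$ sides can be divided into at most $C(k)$ classes with the following property. Two chains in one class have the same type, and their offsets $c,c'$ satisfy
$$c_a\le c'_a\ \text{ and }\ c_b\le c'_b\quad\Longrightarrow\quad c_i\le c'_i,\qquad\text{for all }1\le a<i<b\le k.$$
\end{lemma}
\begin{proof}
It suffices to treat one type and one pair $a,b$, and then take a common refinement. Let $\Sigma$ be the set of $(c_a,\dots,c_b)$ such that:
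\begin{itemize}
\item the equations \eqref{balance} hold for $a<i<b$,
\item the matrix $H'=(\partial\Phi_i/\partial c_l)_{a<i,l<b}$ is positive definite,
\item the numbers \eqref{coupling} are negative for $a\le i<b$.
\end{itemize}
Every stable chain of our type gives a point of $\Sigma$. A positive definite matrix with nonpositive off-diagonal entries has an inverse with nonnegative entries. So, by the implicit function theorem, $\Sigma$ is locally the graph of a map of $(c_a,c_b)$ whose partial derivatives are all nonnegative.

By (A), $\Sigma$ is a union of at most $C(k)$ graphs of continuous maps over cells in the plane of $(c_a,c_b)$. These graphs are our classes. After subdivision, each cell is a point, a vertical interval, the graph of a continuous monotone function, or a band $\{x\in I,\ \alpha(x)<y<\beta(x)\}$ with $\alpha,\beta$ continuous and monotone, or infinite.

Let $(x_0,y_0)$ and $(x_1,y_1)$ lie in one cell, with $x_0\le x_1$ and $y_0\le y_1$. We claim that they are joined within the cell by a curve along which both coordinates are nondecreasing. This is clear except for a band. In a band, follow the graph of $\max(y_0,\alpha+\delta)$ over $[x_0,x_1]$, with $\delta>0$ small, and then go up to $(x_1,y_1)$. This graph is nondecreasing, and it stays below $\beta$ because $\beta$ is monotone and exceeds $y_0$ at $x_0$ and at $x_1$.

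Along such a curve, the continuous map over the cell agrees locally with the implicit function. Hence each $c_i$ is nondecreasing along it.
\end{proof}

\subsection{Bound on the number of switchings}
\begin{prop}\label{prop:chain}
The number of sides in a chain is bounded.
\end{prop}
\begin{proof}
By Prop.~\ref{prop:stable} and Lemma \ref{lem:comparison}, a chain with more than $C(k,N)$ sides contains $N$ disjoint stable subchains with $k$ sides that belong to one class. We use this twice.

\emph{Step 1. For $0\le l\le\nu$, a chain whose indices $j_1,j_2,\dots$ lie in a set $\{j,\dots,j+l\}$ has at most $M_l$ sides, for some constant $M_l$.}
Clearly $M_0=1$. Let $l\ge1$ and $k=3(M_{l-1}+1)$. If the chain is long enough, it contains two disjoint stable subchains with $k$ sides in one class. Let $c$ be the offsets of the earlier one and $c'$ those of the later one. By induction, each third of such a subchain contains both of the indices $j$ and $j+l$. So there are positions $a<i<b$ at which both subchains have the indices $j,\ j+l,\ j$.

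Since $l\le\nu$, the function $\det(e_j,\gamma)$ is nondecreasing along the whole chain. Thus $c_a\le c'_a$ and $c_b\le c'_b$. The function $\det(e_{j+l},\gamma)$ is nonincreasing along the chain, and it strictly decreases on the side that follows position $i$. Thus $c'_i<c_i$. This contradicts Lemma \ref{lem:comparison}.

\emph{Step 2. The general case.}
A \emph{hook} is a chain whose first and last indices are $j$ and $j+\nu+1$, in either order, and whose other indices lie strictly between them. By Step 1, every chain with $M_\nu+1$ sides contains a hook.

Let $P$ and $P'$ be the end of the first side and the beginning of the last side of a hook. Between $P$ and $P'$, both $\ell_1=\det(e_j,\cdot)$ and $\ell_2=\det(e_{j+1},\cdot)$ are nondecreasing along $\gamma$. We associate with the hook the parallelogram
$$\Pi=\{q\mid\ell_1(P)\le\ell_1(q)\le\ell_1(P'),\ \ \ell_2(P)\le\ell_2(q)\le\ell_2(P')\}.$$
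It has two properties.
\begin{itemize}
\item If $q\in\Pi$, then the hook meets both lines through $q$ parallel to $e_j$ and $e_{j+1}$.
\item The offsets of the first two and the last two sides of the hook are the numbers $\ell_1(P)$, $\ell_2(P)$, $-\ell_1(P')$, $-\ell_2(P')$ if the hook begins with index $j$, and their negatives otherwise. So if two hooks of one type have non-nested parallelograms, the difference of their offsets takes both strict signs on these four sides.
\end{itemize}

Put $k=2(M_\nu+1)$ and $N=4N_0+2$. A long enough chain contains $N$ disjoint stable subchains with $k$ sides in one class. Each has a hook in its first half and a hook in its second half, at positions that depend only on the type. By the first property and Prop.~\ref{prop:return}, the parallelogram of a first hook lies in at most $N_0$ parallelograms of first hooks. The same holds for second hooks. Since $2N_0N<N(N-1)/2$, some two subchains have non-nested parallelograms for both hooks.

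By the second property, the difference of their offsets takes both strict signs in each half. So it has the signs $+,-,+$ or $-,+,-$ at three positions $a<i<b$. This contradicts Lemma \ref{lem:comparison}.
\end{proof}

\begin{prop}\label{prop:sides}
The number of sides of $\gamma$ is bounded.
\end{prop}
\begin{proof}
By Prop.~\ref{prop:chain}, every side in $(0,T)$ belongs to a maximal chain, which has boundedly many sides. With at most two exceptions, both extreme ends of a maximal chain are singular. From any finite family of maximal chains we get a disjoint family by taking every other one. By Prop.~\ref{prop:stable}, it therefore suffices to bound the number of disjoint stable chains of a fixed type with two singular ends.

Their offsets lie in the semi-algebraic set $\Sigma_0\subset\R^{k+2}$ on which \eqref{balance} holds, $H$ is positive definite, and $f(q_0)=f(q_k)=0$. Differentiate \eqref{balance} along a smooth curve in $\Sigma_0$. By \eqref{coupling}, the terms with $\dot c_0$ and $\dot c_{k+1}$ vanish. So $H(\dot c_1,\dots,\dot c_k)^{T}=0$, and $c_1$ is constant on each component of $\Sigma_0$.

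By (A), the first sides of our chains thus lie on boundedly many lines. The polynomial $f$ has at most $m$ zeros on each line, so $q_0$ takes boundedly many values. By Prop.~\ref{prop:return}, each value occurs at most $N_0$ times.
\end{proof}

\section{Bound on the number of arcs of minimizers}\label{sec:arcs}
Call a piece of a path \emph{elementary} if its velocity stays in one edge of $U$ and it lies in the zero set of a nonzero polynomial of degree at most $m$.

\begin{proof}[Proof of Th.~\ref{th:arcs}]
Sides are elementary. On each interval complementary to the sides, $\theta$ is a constant integer. There $\dot\gamma$ stays in one edge, and $f(\gamma)=0$ by \eqref{theta}. So, by Prop.~\ref{prop:sides}, $\gamma_\eps$ consists of boundedly many elementary pieces.

Let $\eps\to0$. Along a subsequence, the number of pieces and their edges are constant, while the paths, the break times and the normalized polynomials converge. The limit consists of boundedly many elementary pieces. By \eqref{approx}, it has length at most $L(\gamma_0)$ and the same ends and moments $E$ as $\gamma_0$. Hence it is a minimizer for $g$.

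Write an edge of $U$ as $X_0+[-1,1]X_1$. An elementary piece for this edge has the form $q+tX_0+\varphi(t)X_1$, where $\varphi$ is 1-Lipschitz and $P(t,\varphi(t))=0$ for a polynomial $P\ne0$ of degree at most $m$. By (A), the piece splits into boundedly many intervals inside which $\varphi(t)$ is analytic and is the $i$-th real root of $P(t,\cdot)$, for a fixed $i$. The derivative $\dot\varphi$ is bounded and semi-algebraic, so it has one-sided limits. Thus we obtain boundedly many smooth arcs.
\end{proof}

Let $B=\{\dist\le1\}$ be the unit ball. Call a sub-Finsler Carnot group \emph{tame} if there is a definable map $B\times[0,1]\to V_1$, $(z,t)\mapsto\gamma_z(t)$, such that each $\gamma_z$ is a path with velocity in $U$ and $\End(\gamma_z)=z$.

\begin{corollary}\label{cor:tame}
The groups in Th.~\ref{th:arcs} are tame. Their unit spheres are finite unions of $C^1$ submanifolds and have finite Euclidean Hausdorff measure of codimension one.
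\end{corollary}
\begin{proof}
The minimizers constructed above are specified by boundedly many break times, edges, polynomials and root numbers. So they belong to one semi-algebraic family of paths. We reparametrize these paths on $[0,1]$ with constant speed. The map $\End$ is definable on this family, by (B) and the formula for $\End$ in terms of moments. The ball $B$ is the image of the paths of length at most 1, and definable choice gives $\gamma_z$. The sphere $\partial B$ is then a bounded definable set with empty interior, which implies the last assertion.
\end{proof}

For these groups, this confirms the rectifiability conjecture of Le Donne and Nalon \cite{ldn}.

\section{Free Carnot groups}\label{sec:free}
We now prove Th.~\ref{th:free}. Clearly (ii) implies (i). It remains to prove (ii) in the cases listed in (iii), and to disprove (i) in the others.

\subsection{Step at most 2, and rank 2 with step at most 4}
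If $r=2$, then $\dim V_2\le1$, so $[[\g,\g],[\g,\g]]\subset V_5\oplus V_6\oplus\cdots$. For $2\le s\le4$, Th.~\ref{th:arcs} therefore applies.

For $s\le2$ we recall Stoll's argument \cite{stoll}. Consider a path made of segments in the directions of vertices of $U$, and fix one vertex $e$. When the other segments are frozen, the endpoint is an affine function of the lengths of the $e$-segments, and it determines their sum. By Carath\'eodory's theorem, the same endpoint is reached with at most $\dim G$ of these lengths nonzero. Do this for each vertex in turn. The result has the same length and boundedly many segments. Every minimizer is a uniform limit of such broken lines of the same length, so (ii) follows by compactness.

\subsection{Rank at least 3 and step at least 3}
Choose a two-dimensional face of $U$. Write it as $X_0+P$, where $P$ is a polygon in a plane $\R^2\subset V_1$ and $0$ is interior to $P$. Choose $\rho,R>0$ so that $P$ lies between the discs of radii $\rho$ and $R$ centered at $0$. Consider the paths
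\begin{equation}\label{face}
\gamma(t)=tX_0+x(t),\qquad t\in[0,1],\quad x(0)=0,\quad\dot x\in P.
\end{equation}
Some linear functional equals 1 on our face and is less than 1 on the rest of $U$. It shows that each path \eqref{face} is a minimizer, and that every minimizer with the same endpoint is again of the form \eqref{face}. Put
$$F(x)=\int_0^1\Big(|x|^2-\frac{\rho}{9R}\,t\det(x,\dot x)\Big)dt.$$
This is a combination of iterated integrals of order 3, so it depends only on $\End(\gamma)$. By compactness, $F$ attains its minimum over the paths \eqref{face}. Let $g$ be the endpoint of a path at which it does. Then every minimizer for $g$ minimizes $F$, and the next statement disproves (i).

\begin{prop}
If $x$ minimizes $F$, then $x$ is not $C^1$ on any interval $[0,\tau]$.
\end{prop}
\begin{proof}
Fix $\tau\in(0,1)$. Define a Lipschitz function $\chi$ with $0<\chi\le1$ as follows. On $[0,\tau]$ put $\chi=1$. For $t>\tau$ put $\dot\chi=-6\chi/t$ if $|x(t)|\le\rho t/6$, and $\dot\chi=0$ otherwise. Then $|\dot\chi x|\le\rho\chi$. For $0\le\delta\le1$, the velocity of $(1-\delta\chi)x$ is a convex combination of $\dot x$ and $-\dot\chi x/\chi$, so it lies in $P$. This variation multiplies the integrand of $F$ by $(1-\delta\chi)^2$. Differentiating at $\delta=0$, we get $\int\chi|x|^2\le\frac\rho9\int\chi t|x|$. By the Cauchy--Schwarz inequality,
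$$\int_0^1\chi|x|^2\,dt\le\frac{\rho^2}{81}\int_0^1\chi t^2\,dt.$$
For $t>\tau$, both cases of the definition give $\frac{d}{dt}(\chi t^3)\le-3\chi t^2+216\rho^{-2}\chi|x|^2$. Hence
$$\int_\tau^1\chi t^2\,dt\le\frac{\tau^3}{3}+\frac{72}{\rho^2}\int_\tau^1\chi|x|^2\,dt.$$
Since $72<81$, the two inequalities yield $\int_0^\tau|x|^2\,dt\le\frac{2}{243}\rho^2\tau^3$ for every $\tau$.

Suppose that $x$ is $C^1$ near $0$. Then $|\dot x(0)|\le\sqrt2\rho/9$, so $|\dot x|\le\rho/2$ near some $t_0>0$. Let $y$ vanish outside $[t_0,t_0+\delta]$ and describe there a counterclockwise circle with speed $\rho/2$. For small $\delta$, both $x+y$ and $x-y$ are admissible, and $F(y)=-c\delta^2+O(\delta^3)$ with $c>0$. As $F$ is quadratic,
$$F(x+y)+F(x-y)=2F(x)+2F(y)<2F(x).$$
This contradicts the choice of $x$.
\end{proof}

\subsection{Rank 2 and step at least 5}
Here we follow \cite{lz}. Take an edge $X_0+[-1,1]X_1$ of $U$, and consider the paths $tX_0+y(t)X_1$ with $t\in[0,T]$, $y(0)=0$ and $|\dot y|\le1$. As above, they are minimizers, and all minimizers with the same endpoint have this form. Put $x(t)=\int_0^ty$. The endpoint determines $T$, $y(T)$, $x(T)$ and $\int_0^Tx^2\,dt$, since these are combinations of iterated integrals of order at most 5.

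Prescribe $(x(T),y(T))\ne0$ and take $T$ large. Then Fuller's problem $\int_0^Tx^2\,dt\to\min$ has a unique solution, and its control $\dot y$ switches infinitely often between $1$ and $-1$ \cite{zb}, \cite[Lemma 1]{lz}. This solution is the only minimizer for its endpoint, so (i) fails. Theorem \ref{th:free} is proved.

\section{Volume of word balls}\label{sec:growth}
Let $\Gamma$ be a finitely generated torsion-free metabelian nilpotent group, for now of any rank. Let $S\ni1$ be a finite symmetric generating set. In this section, constants depend on $\Gamma$ and $S$.

\subsection{Words and paths}
We identify the Malcev completion of $\Gamma$ with its Lie algebra $\g$. Let $\g^j$ be the lower central series and $\ab=\g^2$. Then $\ab$ is an abelian ideal, $\Lambda=\Gamma\cap\ab$ is an additive lattice in $\ab$, and $\Lambda\cap\g^j$ is a lattice in $\g^j$ for $j\ge2$.

Choose subspaces $V_j$ with $\g^j=V_j\oplus\g^{j+1}$. Let $\pi\colon\g\to V_1$ be the projection, and let $\delta_t$ act on $V_j$ as multiplication by $t^j$. The graded bracket makes $\g$ a metabelian Carnot group $G$. With the unit ball $U=\operatorname{conv}\pi(S)$, it is the asymptotic cone of $(\Gamma,S)$ \cite{pansu}. The symbols $\End$, $\dist$ and $B$ refer to $G$, while products are taken in the Malcev completion. We normalize Lebesgue measure so that $\Gamma$ has covolume 1, and put $d=\sum j\dim V_j$.

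For a word $w=\sigma_1\cdots\sigma_n$ in $S$, let $w(k)=\sigma_1\cdots\sigma_k$. Let $\gamma^w$ be the piecewise linear path on $[0,1]$ with $\gamma^w(k/n)=\pi(w(k))/n$. We need two standard estimates, compare \cite{bld}:
\begin{equation}\label{gronwall}
|\delta_{1/n}w-\End(\gamma^w)|\le C/n,\qquad|\delta_{1/n}(gh)-\delta_{1/n}g|\le C/n.
\end{equation}
The second is for $h$ and $\delta_{1/n}g$ in fixed bounded sets. Both hold because the rescaled bracket $\delta_{1/n}[\delta_n\cdot,\delta_n\cdot]$ differs from the graded one by $O(1/n)$, and $n\delta_{1/n}h=\pi(h)+O(1/n)$ for bounded $h$. The second estimate follows directly, and the first follows from Gronwall's lemma.

Conversely, for every path $\gamma$ on $[0,1]$ with velocity in $U$, there is a word $w$ of length $n$ with
\begin{equation}\label{round}
\sup|\gamma^w-\gamma|\le C/n.
\end{equation}
Indeed, write $\dot\gamma=\sum_{\sigma\in S}\lambda_\sigma(t)\pi(\sigma)$ as a convex combination. Choose as the $k$-th letter a $\sigma$ that maximizes $n\int_0^{k/n}\lambda_\sigma$ minus the number of earlier occurrences of $\sigma$. After each choice these differences sum to zero and are greater than $-1$, so they stay bounded.

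\subsection{A convexity property of words}
Cutting a curve into boundedly many pieces in order to average it is an idea of Burago \cite{burago}. We use it to average words, and then to remove the rounding errors exactly.

\begin{lemma}\label{lem:splice}
Let $w_0,\dots,w_l$, with $l\le\dim\ab$, be words of length $n$. Suppose that $\pi(w_i)=\pi(w_0)$ and $|\pi(w_i(k))-\pi(w_0(k))|\le R$ for all $i,k$. Then every $g\in\Gamma$ in the convex hull of $w_0,\dots,w_l\in\g$ has word length at most $n+C(R)$.
\end{lemma}
\begin{proof}
In this proof, bounds may depend on $R$. The restriction of $\Ad_h$ to $\ab$ depends only on $\pi(h)$. Write $\Ad_k$ for this restriction when $h=w_0(k)$. Consider sums of boundedly many vectors $\Ad_kb$ with $b$ bounded. Call such a sum \emph{$j$-small} if all the $b$ lie in $\g^j$, and \emph{removable} if all the $b$ lie in $\Lambda$.

\emph{Step 1. Splicing.}
Choose $u_i(k)\in\Gamma$ of bounded length with $\pi(w_i(k)u_i(k))=\pi(w_0(k))$ and $u_i(0)=u_i(n)=1$. Put
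$$\Delta_i(k)=w_i(k)\,u_i(k)\,w_0(k)^{-1}\in\Lambda.$$
Each increment $\Delta_i(k+1)-\Delta_i(k)$ has the form $\Ad_kb$ with $b\in\Lambda$ bounded. Extend $\Delta_i$ piecewise linearly to $[0,n]$.

Since $\ab$ is an abelian ideal, the map $a\mapsto a\cdot w_0$ is affine on $\ab$. Hence $gw_0^{-1}=\sum_{i\ge1}\beta_i\Delta_i(n)$, where $\beta_i\ge0$ and $\sum\beta_i\le1$. Apply (C) to $(\Delta_1,\dots,\Delta_l)$ with $\beta=\beta_1$. Delete the intervals obtained, join the remaining ones, apply (C) with $\beta=\beta_2/(1-\beta_1)$, and so on. We get non-overlapping sets $I_1,\dots,I_l$, each a union of boundedly many intervals, with $\int_{I_i}\dot\Delta_i=\beta_i\Delta_i(n)$.

Round the ends of all these intervals down to integers. For each resulting interval $[k,k']$ of $I_i$, replace the subword $w_0(k)^{-1}w_0(k')$ of $w_0$ by
$$u_i(k)^{-1}\,\big(w_i(k)^{-1}w_i(k')\big)\,u_i(k'),$$
where the middle factor is written as a subword of $w_i$. This multiplies the value of the word on the left by $\Delta_i(k')-\Delta_i(k)\in\ab$. We obtain a word $w$ of length at most $n+C$ such that $v=gw^{-1}\in\Lambda$ consists only of rounding errors. So $v$ is 2-small.

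\emph{Step 2. The vector $v$ is removable.}
We claim that a $j$-small vector, $j\ge2$, is the sum of a removable vector, a bounded vector and a $(j+1)$-small vector. Expand each $b$ in a basis of $\Lambda\cap\g^j$ and separate the integer parts of the coefficients. It remains to treat $\beta\Ad_ka$, where $a$ is a basis vector and $\beta\in[0,1]$.

Extend $t\mapsto\Ad_ta$ piecewise linearly to $[0,k]$. By (C), the vector $\beta\Ad_ka-\beta a$ is a sum of boundedly many vectors $\pm\Ad_ta$ with real $t$. Replacing $t$ by $\lfloor t\rfloor$ makes such a vector removable. It changes the vector by a fraction of $\Ad_{\lfloor t\rfloor}(\Ad_\sigma a-a)$ with $\sigma\in S$, and this is $(j+1)$-small. The claim follows.

By nilpotency, $v$ is the sum of a removable vector and a bounded vector. The bounded vector lies in $\Lambda$, so it is removable too.

\emph{Step 3. Insertion.}
Consider a term $\Ad_kb$ of $v$, with $b\in\Lambda$ bounded. Some prefix $w'$ of $w$ has $\pi(w')$ at bounded distance from $\pi(w_0(k))$. Then $\Ad_kb=\Ad_{w'}b'$ with $b'\in\Lambda$ bounded. Inserting a word for $b'$ after $w'$ multiplies $w$ on the left by $\Ad_kb$, and it does not change the projections of the other prefixes. Doing this for all terms gives a word for $g$ of length at most $n+C$.
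\end{proof}

\subsection{Proof of the volume estimate}
Put $B_n=\{g\in\Gamma\mid\dist(g)\le n\}=\{g\in\Gamma\mid\delta_{1/n}g\in B\}$.

\begin{prop}\label{prop:criterion}
If $G$ is tame, then $|S^n|=\vol(B)\,n^d+O(n^{d-1})$ and $|S^n\,\triangle\,B_n|=O(n^{d-1})$.
\end{prop}
\begin{proof}
By cell decomposition, the map $(z,t)\mapsto\gamma_z(t)$ is continuous outside a definable set of dimension at most $\dim G$. The points $z$ over which this set has an infinite fiber form a definable set of dimension less than $\dim G$. Let $Z$ be the union of its closure and $\partial B$. The paths $\gamma_z$ are uniformly Lipschitz, so $z\mapsto\gamma_z$ is continuous in the uniform norm on $B\setminus Z$.

Let $\Omega$ be a bounded fundamental domain of $\Gamma$. The sets $\delta_{1/n}(g\Omega)$, $g\in\Gamma$, tile $\g$ and have volume $n^{-d}$. By \eqref{gronwall}, those near $B$ lie within $C/n$ of $\delta_{1/n}g$. So, by (B), for each $C$ only $O(n^{d-1})$ elements $g$ have $\delta_{1/n}g$ within $C/n$ of $Z$. For the same reason, $|B_n|=\vol(B)\,n^d+O(n^{d-1})$. The first estimate in \eqref{gronwall} now gives
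\begin{equation}\label{upper}
|S^n\setminus B_n|=O(n^{d-1}).
\end{equation}

For the other direction, let $g\in B_n$, and suppose that $z_0=\delta_{1/n}g$ is at distance greater than $C_1/n$ from $Z$. The constant $C_1$ is chosen below. The disc
$$\mathcal D=\{z_0+a\mid a\in\ab,\ |a|\le C_1/n\}$$
lies in $B\setminus Z$. For $z\in\mathcal D$, approximate $\gamma_z$ by a word of length $n$ as in \eqref{round}. The projection of this word is at bounded distance from $\pi(g)$. So, by appending a word of fixed bounded length, we get a word $w_z$ with $\pi(w_z)=\pi(g)$. By \eqref{endlip} and \eqref{gronwall}, the point $\varphi(z)=\delta_{1/n}w_z\in z_0+\ab$ satisfies $|\varphi(z)-z|\le C_0/n$, where $C_0$ does not depend on $C_1$. Take $C_1=C_0+1$.

Choose a finite partition of unity $(\chi_i)$ on $\mathcal D$ and points $z_i\in\mathcal D$ such that $|z-z_i|\le1/n$ and $\sup|\gamma_z-\gamma_{z_i}|\le1/n$ whenever $\chi_i(z)>0$. The map $\psi=\sum\chi_i\varphi(z_i)$ is continuous, and $|\psi(z)-z|\le C_1/n$. Brouwer's theorem, applied to $z\mapsto z_0+z-\psi(z)$, gives $z\in\mathcal D$ with $\psi(z)=z_0$.

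Thus $g$ lies in the convex hull of the words $w_{z_i}$ with $\chi_i(z)>0$. By Carath\'eodory's theorem, $\dim\ab+1$ of them suffice. The projections of their prefixes all follow $n\gamma_z$ at bounded distance. By Lemma \ref{lem:splice}, $g\in S^{n+C}$. Therefore
\begin{equation}\label{lower}
|B_n\setminus S^{n+C}|=O(n^{d-1}).
\end{equation}
The estimates \eqref{upper} and \eqref{lower} give the first assertion. The second follows from the first and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:growth}]
The torsion subgroup of $\Gamma$ is finite, say of order $t$. If $\bar S$ is the image of $S$ in the quotient by it, then $t|\bar S^{n-C}|\le|S^n|\le t|\bar S^n|$. So we may assume that $\Gamma$ is torsion-free. Its Lie algebra has two generators. If the class is at most 4, this algebra is metabelian, as in Sec.~\ref{sec:free}. Hence in all cases the asymptotic cone is metabelian of rank 2. It is tame by Cor.~\ref{cor:tame} (this is trivial when it is abelian), and Prop.~\ref{prop:criterion} applies.
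\end{proof}

The difference between the word length $|g|_S$ and $\dist(g)$ can be unbounded in these groups \cite{bodart}. It is nevertheless bounded on average.

\begin{corollary}
If $\Gamma$ in Th.~\ref{th:growth} is torsion-free, then $\sum_{g\in S^n}\big||g|_S-\dist(g)\big|\le C|S^n|$.
\end{corollary}
\begin{proof}
For $g\in S^n$, the difference is at most 1 plus the number of $k\le Cn$ with $g\in S^k\triangle B_k$. Sum over $g$ and use Prop.~\ref{prop:criterion}.
\end{proof}

\section{Conclusion}
We determined the free Carnot groups in which polyhedral norms have piecewise smooth minimizers, and we proved the volume asymptotics with error $O(n^{d-1})$ for metabelian groups of rank 2. Our methods leave the following questions open:
\begin{itemize}
\item whether this error term holds for all groups of class 3, where by Th.~\ref{th:free} a proof cannot rest on a bound for the number of arcs,
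\item whether some non-metabelian Carnot group of rank 2 has piecewise smooth minimizers between all pairs of points for every polygonal norm,
\item how the least $N$ in Th.~\ref{th:arcs} depends on the step and on the number of vertices of the polygon.
\end{itemize}

\end{document}
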